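\documentclass[11pt]{amsart}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\so}{\mathcal{O}}
\newcommand{\fQ}{\mathbb{Q}}
\newcommand{\fC}{\mathbb{C}}
\newcommand{\rN}{\mathbb{N}}
\newcommand{\rZ}{\mathbb{Z}}
\newcommand{\doD}{\mathscr{D}}
\newcommand{\dmM}{\mathcal{M}}
\newcommand{\dmN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}_f}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
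\newcommand{\tV}{\widetilde{V}}
\newcommand{\ta}{\tilde{\alpha}_f}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Hodge filtration for arbitrary isolated singularities]{Hodge filtration and Hodge ideals for $\fQ$-divisors with arbitrary isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z=(f=0)$ be a hypersurface with an arbitrary isolated singularity, and let $0<\alpha\le1$. We write down generators for the Hodge filtration on $\so_X(*Z)f^{-\alpha}$. This removes the hypothesis of weighted homogeneity, or of Newton non-degeneracy, from the formulas of M.~Saito and M.~Zhang. The generators come from a basis of the Jacobian algebra by an explicit finite correction, computed in the Brieskorn lattice. We deduce the exact generating level and the colengths of all Hodge ideals. The correction cannot be avoided: for a certain plane curve, the uncorrected formula fails for every filtration on the ring of functions. We also prove a relative version for non-isolated singularities.
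\end{abstract}
\maketitle

\section{Introduction}

Let $Z=(f=0)$ be a reduced hypersurface in a smooth complex variety $X$ of dimension $n\ge2$, and let $D=\alpha Z$ with $\alpha\in(0,1]\cap\fQ$. Saito's theory of mixed Hodge modules \cite{Sai90} equips the $\doD_X$-module $\dmM(f^{-\alpha})=\so_X(*Z)f^{-\alpha}$ with a Hodge filtration. Musta\c{t}\u{a} and Popa \cite{MP19a,MP19b} encode it in the Hodge ideals $I_k(D)$, defined by
$$F_k\dmM(f^{-\alpha})=I_k(D)f^{-\alpha-k},\qquad k\in\rN.$$
We work with analytic stalks at a singular point $0\in Z$. We write $\so=\fC\{x_1,\ldots,x_n\}$, with maximal ideal $\fm$, and $\doD$ for its ring of differential operators.

Suppose that $f$ is weighted homogeneous of degree $1$ for weights $w_i>0$, with an isolated singularity. Let $\so^{\ge\beta}$ be the ideal generated by the monomials $x^\nu$ with $\sum_iw_i(\nu_i+1)\ge\beta$. Zhang \cite[Theorem A]{Zha21} proved that
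\begin{equation}\label{E:zhang}
F_k\dmM(f^{-\alpha})=\sum_{i=0}^kF_{k-i}\doD\cdot\big(\so^{\ge\alpha+i}f^{-\alpha-i}\big).
\end{equation}
The case $\alpha=1$ is due to Saito \cite[Theorem 0.7]{Sai09}. Zhang also proved (\ref{E:zhang}), with the Newton filtration, for convenient non-degenerate germs. Jung, Kim, Saito and Yoon \cite{JKSY22} extended it to semi-weighted-homogeneous germs and to non-degenerate isolated singularities that are not convenient. For general $f$ there are algorithms in the Weyl algebra \cite{Bla22,LP26}, and there is a formula for certain Euler homogeneous divisors \cite{BD24}. We know of no earlier analogue of (\ref{E:zhang}) for all isolated singularities.

The purpose of this paper is to give one. Until Section \ref{S:nonisolated}, $f$ is any germ with an isolated singularity, and we use the following notation.
\begin{itemize}
\item $f_i=\partial f/\partial x_i$, $J=(f_1,\ldots,f_n)$, $\cA=\so/J$ and $\mu=\dim\cA$.

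\item $H=\Omega^n/df\wedge d\Omega^{n-2}$ is the Brieskorn lattice, and $[g]\in H$ is the class of $g\,dx_1\wedge\cdots\wedge dx_n$. The operator $z=\partial_t^{-1}$ on $H$ is given by $z[\partial g/\partial x_i]=[f_ig]$. It is injective, and $H/zH=\cA$.

\item $V^\beta H$ consists of the classes $[g]$ whose periods $\int_{\gamma(t)}g\,dx/df$ over all vanishing cycles are $O(|t|^{\beta-1-\varepsilon})$ for every $\varepsilon>0$. Its image in $\cA$ is $V^\beta\cA$. The jumps of $V^\bullet\cA$, with multiplicities, are the spectral numbers $\ta=\beta_1\le\cdots\le\beta_\mu=n-\ta$ (see \cite{Var82,SS85}).

\item $v_1,\ldots,v_\mu\in\so$ represent a basis of $\cA$ and satisfy $[v_j]\in V^{\beta_j}H$. Their span is $S$, and $S^{\ge\beta}$ is the span of those with $\beta_j\ge\beta$. Such elements exist by definition, and they can be computed along with the spectrum \cite{Sch04}. If $f$ is weighted homogeneous, any monomial basis will do.

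\item $r_l:\so\to S$ is defined by the expansion $[g]=\sum_{l\ge0}z^l[r_l(g)]$. Concretely, write $g=r_0(g)+\sum_if_iq_i$. Then $r_{l+1}(g)=r_l(\sum_i\partial q_i/\partial x_i)$.

\item $\eta_i=f_i-z\,\partial/\partial x_i$, for $1\le i\le n$, are commuting operators on $\so[z]$.
\end{itemize}

Fix $N\in\rN$ with $N\ge n-1-2\ta$, for instance $N=n-1$. Given $v\in S$, define $c_{\nu,l}\in S$ for $(\nu,l)\in\rN^n\times\rN$ with $|\nu|+l\le N$ as follows. Put $c_{0,0}=v$ and $c_{0,l}=0$ for $l>0$. For $\nu\ne0$, put
\begin{equation}\label{E:recursion}
c_{\nu,l}=-\sum_{0\ne\kappa\le\nu}\ \sum_{p=0}^{l+|\kappa|}\frac{1}{\kappa!}\,r_{l+|\kappa|-p}\big(x^\kappa c_{\nu-\kappa,p}\big).
\end{equation}
Now define $\zeta_l(v)\in\so$ and, for $\beta>0$, the \emph{corrected function} $\sigma_\beta(v)\in\so$ by
\begin{gather}
\zeta(v)=\sum_{|\nu|+l\le N}z^l\eta^\nu c_{\nu,l}=\sum_{l\ge0}\zeta_l(v)z^l,\label{E:zeta}\\
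\sigma_\beta(v)=\sum_{0\le l<\beta}\frac{f^l\,\zeta_l(v)}{(\beta-1)(\beta-2)\cdots(\beta-l)}.\label{E:sigma}
\end{gather}
Let $\fg_\beta$ be the ideal generated by $\sigma_\beta(S^{\ge\beta})$ if $\beta>1$, and by $S^{\ge\beta}$ and $J$ if $\beta\le1$.

\begin{mainthm}\label{thma}
If $Z=(f=0)$ has an arbitrary isolated singularity at the origin, then for all $0<\alpha\le1$ and $k\in\rN$ we have
$$F_k\dmM(f^{-\alpha})=\sum_{i=0}^kF_{k-i}\doD\cdot\big(\fg_{\alpha+i}f^{-\alpha-i}\big).$$
\end{mainthm}

Thus the $\mu$ elements $\zeta(v_j)$ give the Hodge filtration for all $\alpha$ and $k$ at once. If $\ta\ge(n-1)/2$, we may take $N=0$, and then $\sigma_\beta(v)=v$. If $\ta\ge n/2-1$, as for every plane curve, we may take $N=1$. Then, for $\beta>1$,
$$\sigma_\beta(v)=v-\sum_if_i\,r_1(x_iv)+\frac{f}{\beta-1}\sum_i\frac{\partial\,r_1(x_iv)}{\partial x_i}.$$
In the weighted homogeneous case the correction can be omitted, and we recover (\ref{E:zhang}); see Proposition \ref{P:recover}.

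The next statement extends \cite[Corollary B]{Zha21}.

\begin{maincor}\label{C:B}
In the setting of Theorem \ref{thma}, we have $I_0(D)=S^{\ge\alpha}+J$ and
$$I_{k+1}(D)=\sum_{\beta_j\ge\alpha+k+1}\fC\,\sigma_{\alpha+k+1}(v_j)+\sum_{i,\ a\in I_k(D)}\so\Big(f\frac{\partial a}{\partial x_i}-(\alpha+k)af_i\Big).$$
Moreover,
$$\dim\so/I_k(D)=\sum_{\beta_j<\alpha+k}\binom{n-1+\lceil\alpha+k-\beta_j\rceil}{n}.$$
\end{maincor}

The \emph{generating level} is the least $\ell\in\rN$ such that $F_k=F_1\doD\cdot F_{k-1}$ for all $k>\ell$. It equals $\lfloor n-\ta-\alpha\rfloor$ in the weighted homogeneous case \cite[Corollary C]{Zha21}, and this number is an upper bound in general \cite[Theorem E]{MP20b}. We determine the level exactly, together with a minimal set of new generators in each positive level.

\begin{maincor}\label{C:level}
In the setting of Theorem \ref{thma}, for $k\ge1$ the map $v\mapsto\sigma_{\alpha+k}(v)f^{-\alpha-k}$ induces an isomorphism
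$$\frac{V^{\alpha+k}\cA}{f\cdot V^{\alpha+k-1}\cA}\ \cong\ \frac{F_k\dmM(f^{-\alpha})}{F_1\doD\cdot F_{k-1}\dmM(f^{-\alpha})}.$$
Hence the generating level is the largest $k\ge1$ with $V^{\alpha+k}\cA\ne f\cdot V^{\alpha+k-1}\cA$, and it is $0$ if there is no such $k$.
\end{maincor}

The level need not be monotone in $\alpha$, it is not determined by the spectrum, and it can lie arbitrarily far below $\lfloor n-\ta-\alpha\rfloor$. See Examples \ref{Ex:W} and \ref{Ex:T}.

The ideals $\fg_\beta$ need not decrease with $\beta$. One might hope that a better choice of ideals would make (\ref{E:zhang}) itself true for every isolated singularity. This fails already for plane curves.

\begin{mainthm}\label{thmd}
Let $f=(x^3+y^3)^2+x^{13}$. There is no decreasing filtration $(\so^{\ge\beta})_{\beta\in\fQ_{>0}}$ of $\so$ for which (\ref{E:zhang}) holds for all $0<\alpha\le1$ and $k\le1$.
\end{mainthm}

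As in \cite{Zha21}, we pass to the microlocal $V$-filtration by the theorem of \cite{MP20a}. Two other known ideas enter. The comparison of $\doD$-modules supported at the singular point with the Brieskorn lattice goes back to Malgrange \cite{Mal75}, and we use it in the filtered form of \cite[\S1.4]{JKSY22}. The recursion (\ref{E:recursion}) is a formal Birkhoff factorization for the deformation of $f$ by linear functions. It is modeled on the perturbative construction of primitive forms by C.~Li, S.~Li and K.~Saito \cite{LLS13}. The new point is that this normalization forces $\zeta(v_j)$ into the correct step of the microlocal $V$-filtration.

Finally, in Section \ref{S:nonisolated} we extend Theorem \ref{thma} and Corollary \ref{C:level} to every reduced hypersurface, using a relative Brieskorn lattice. If the singular locus has dimension $d>0$, the input is then a $V$-filtration in $d+1$ variables, so the result is less explicit than in the isolated case.

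\section{Preliminaries}

\subsection{The microlocal $V$-filtration}
Let $\cB=\so[z^{-1}]$ be the direct image of $\so$ under the graph embedding of $f$, where $z^{-1}=\partial_t$. Let $\tB=\so[z,z^{-1}]$ be its algebraic microlocalization. The coordinate vector fields $\partial_i$ and the operator $\theta=\partial_tt$ act by
$$\partial_i\cdot u=-z^{-1}\eta_iu,\qquad\theta(gz^l)=fgz^{l-1}+lgz^l.$$
Put $F_k\tB=z^{-k}\so[z]$ and $F_k\cB=\cB\cap F_k\tB$. The Kashiwara--Malgrange filtration on $\cB$ extends to the microlocal $V$-filtration on $\tB$ \cite[\S\S2.1--2.2]{Sai94}. The latter is decreasing, exhaustive, discrete and left continuous, and it has the following properties.
\begin{enumerate}
\item[(V1)] Each $V^\beta\tB$ is a $\doD[\theta]$-submodule, $zV^\beta\tB=V^{\beta+1}\tB$, and $\theta-\beta$ is nilpotent on $\Gr_V^\beta\tB$. In particular $\eta_iV^\beta\tB\subseteq V^{\beta+1}\tB$.
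\item[(V2)] We have $V^\beta\tB=V^\beta\cB\oplus z\so[z]$ for $\beta\le1$, and $\so[z]\subseteq V^0\tB$.
\item[(V3)] For $\dmN=\Gr_V^\gamma\tB$, the Koszul complex of $\partial_1,\ldots,\partial_n$ on $\dmN$ is exact except in top degree, and $F_p\dmN\cap\sum_i\partial_i\dmN=\sum_i\partial_iF_{p-1}\dmN$.
\end{enumerate}
Property (V3) is where Hodge theory is used. Up to a shift of $F$, the module $\dmN$ is a filtered direct summand of the vanishing cycle Hodge module, which is supported at the origin. By \cite[Lemme 3.2.6]{Sai88} it is therefore of the form $\bigoplus_\nu\partial^\nu\dmN_0$, with $F_p\dmN=\bigoplus_\nu\partial^\nu F_{p-|\nu|}\dmN_0$.

We write $\tV^\beta\so$ for the ideal of constant terms of elements of $\so[z]\cap V^\beta\tB$. Let $0<\alpha\le1$ and $k\ge0$. By (V1) and (V2), taking the coefficient of $z^{-k}$ gives
\begin{equation}\label{E:symbol}
F_kV^\alpha\cB/F_{k-1}V^\alpha\cB\cong\tV^{\alpha+k}\so.
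\end{equation}

\subsection{The Hodge filtration in terms of the $V$-filtration}
Put $Q_i(\alpha)=\alpha(\alpha+1)\cdots(\alpha+i-1)$, with $Q_0(\alpha)=1$. The map
$$\Psi:\cB\to\dmM(f^{-\alpha}),\qquad gz^{-i}\mapsto Q_i(\alpha)gf^{-\alpha-i},$$
is $\doD$-linear. For every reduced $f$, \cite[Theorem A$'$]{MP20a} states that
\begin{equation}\label{E:MP}
F_k\dmM(f^{-\alpha})=\Psi(F_kV^\alpha\cB).
\end{equation}
See \cite[\S2]{JKSY22} for the analytic setting. We also need the kernel of $\Psi$. It is known (compare \cite{DY25}), and we include the short argument.

\begin{lemma}\label{L:kernel}
The operator $\theta-\alpha$ is injective on $\cB/V^\alpha\cB$. The kernels of $\Psi$ on $F_k\cB$ and on $F_kV^\alpha\cB$ are $(\theta-\alpha)F_{k-1}\cB$ and $(\theta-\alpha)F_{k-1}V^\alpha\cB$, respectively.
\end{lemma}
\begin{proof}
The first assertion holds because $\theta-\alpha$ is invertible on $\Gr_V^\gamma\cB$ for $\gamma<\alpha$. The element $(\theta-\alpha)(gz^{-i})=fgz^{-i-1}-(\alpha+i)gz^{-i}$ is killed by $\Psi$. Conversely, suppose that $u\in F_k\cB$ and $\Psi(u)=0$. If $k=0$, then $u=0$. Otherwise the coefficient of $z^{-k}$ in $u$ has the form $fg$. We subtract $(\theta-\alpha)(gz^{1-k})$ and use induction on $k$. The statement for $F_kV^\alpha\cB$ now follows from the first assertion.
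\end{proof}

\subsection{The Brieskorn lattice}
Let $G=H[z^{-1}]$ be the Gauss--Manin system, and extend $g\mapsto[g]$ to a $z$-linear map $\tB\to G$. This map has kernel $\sum_i\partial_i\tB=\sum_i\eta_i\tB$. The subspaces $V^\beta G=[V^\beta\tB]$ form the $V$-filtration of $G$, and $V^\beta H=H\cap V^\beta G$; see \cite[\S\S1.2, 1.4]{JKSY22}.

Each $e\in H$ has a unique $z$-adic expansion $\sum_{l\ge0}z^l[e_l]$ with $e_l\in S$. We put $e_l=0$ for $l<0$. Then
\begin{equation}\label{E:coefficients}
e\in V^\beta H\ \Longrightarrow\ e_l\in S^{\ge\beta-l}\quad\text{for all }l.
\end{equation}
Indeed, $S^{\ge\beta}$ maps isomorphically onto $V^\beta\cA$, so $e_0\in S^{\ge\beta}$. Hence $z^{-1}(e-[e_0])\in V^{\beta-1}H$, and we can repeat the argument.

The following lemma is part of the strictness statement in \cite[\S1.4]{JKSY22}. We give a proof that also applies in Section \ref{S:nonisolated}.

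\begin{lemma}\label{L:lifting}
For every $\beta$ we have $[\so[z]\cap V^\beta\tB]=V^\beta H$.
\end{lemma}
\begin{proof}
One inclusion is clear. Let $u\in\so[z]$ satisfy $[u]\in V^\beta H$, and write $u=u'+\sum_i\partial_iu_i$ with $u'\in V^\beta\tB$. Suppose that $u\in V^\gamma\tB$ with $\gamma<\beta$.

If all $u_i$ lie in $V^{\gamma'}\tB$ for some $\gamma'<\gamma$, then $\sum_i\partial_iu_i$ vanishes in $\Gr_V^{\gamma'}\tB$. By the exactness in (V3), we can move the $u_i$ into $V^{>\gamma'}\tB$ without changing this sum. So we may assume that all $u_i$ lie in $V^\gamma\tB$.

The second part of (V3) now gives $u_i'\in F_{-1}V^\gamma\tB$ with $u-\sum_i\partial_iu_i'\in V^{>\gamma}\tB$. This element lies in $\so[z]$ and has the same class as $u$. After finitely many such steps we reach $V^\beta\tB$.
\end{proof}

\begin{definition}
A \emph{lift} is a linear map $\tau=\sum_l\tau_lz^l:S\to\so[z]$ such that $[\tau(v)]=[v]$ for all $v$, and $\tau(S^{\ge\beta})\subseteq V^\beta\tB$ for all $\beta$.
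\end{definition}

Lifts exist by Lemma \ref{L:lifting}, and they satisfy $\tau_0(v)\equiv v \bmod J$. The lemma gives no formula for one. We will show that $\zeta$ is a lift.

\section{Proof of Theorem A}\label{S:proof}

For the moment $N\in\rN$ is arbitrary. Let $W$ be the space of families $c=(c_{\nu,l})_{|\nu|+l\le N}$ of elements of $S$, filtered by
$$W^\beta=\{c\in W:\ c_{\nu,l}\in S^{\ge\beta-|\nu|-l}\text{ for all }\nu,l\}.$$
Let $\fn=(z,\eta_1,\ldots,\eta_n)\subset\fC[z,\eta]$. We record the moments of an element of $\so[z]$ by the map
$$\Lambda:\so[z]\to W,\qquad\Lambda_{\nu,l}(u)=\frac1{\nu!}\,[x^\nu u]_{|\nu|+l}.$$
For a linear map $\tau:S\to\so[z]$ and $c\in W$, put $E_\tau(c)=\sum z^l\eta^\nu\tau(c_{\nu,l})$.

\begin{lemma}\label{L:triangular}
If $[\tau(v)]=[v]$ for all $v\in S$, then $\Lambda E_\tau-\mathrm{id}_W$ is nilpotent. Moreover, $\ker\Lambda=\fn^{N+1}\so[z]$.
\end{lemma}
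\begin{proof}
For $\phi\in\so$ we have $\eta_i(\phi u)=\phi\,\eta_iu-z(\partial\phi/\partial x_i)u$, and so $[\phi\,\eta_iu]=z[(\partial\phi/\partial x_i)u]$. Therefore
\begin{equation}\label{E:moments}
\Lambda_{\nu,l}(z^p\eta^\lambda u)=
\begin{cases}
\dfrac{1}{(\nu-\lambda)!}\,[x^{\nu-\lambda}u]_{l+|\nu-\lambda|-p}&\text{if }\lambda\le\nu,\\[6pt]
0&\text{otherwise.}
\end{cases}
\end{equation}
For $\lambda=\nu$ and $u=\tau(v)$, this equals $v$ if $p=l$ and $0$ if $p\ne l$. Thus $\Lambda_{\nu,l}(E_\tau c)-c_{\nu,l}$ depends only on the $c_{\lambda,p}$ with $|\lambda|<|\nu|$. This proves the first assertion.

The right side of (\ref{E:moments}) vanishes when $|\lambda|+p>|\nu|+l$, so $\Lambda$ kills $\fn^{N+1}\so[z]$. Since $f_iq=\eta_iq+z\,\partial q/\partial x_i$, we have $\so[z]=S+\fn\so[z]$. Iterating gives $\so[z]=E_\iota(W)+\fn^{N+1}\so[z]$, where $\iota$ is the inclusion of $S$. As $\Lambda E_\iota$ is injective, the second assertion follows.
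\end{proof}

The next result describes the microlocal $V$-filtration both by finitely many linear equations and by generators.

\begin{proposition}\label{P:moments}
Let $\tau$ be a lift and let $\beta\le N+1+\ta$. For $u\in\so[z]$ the following are equivalent:
\begin{enumerate}
\item[(i)] $u\in V^\beta\tB$;
\item[(ii)] $[x^\nu u]\in V^\beta H$ for all $|\nu|\le N$;
\item[(iii)] $\Lambda(u)\in W^\beta$;
\item[(iv)] $u\in E_\tau(W^\beta)+\fn^{N+1}\so[z]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Condition (i) implies (ii) because $V^\beta\tB$ is an $\so$-module, and (ii) implies (iii) by (\ref{E:coefficients}).

By (V1) we have $E_\tau(W^\beta)\subseteq V^\beta\tB$. Hence $\Lambda E_\tau$ preserves $W^\beta$. Being unipotent, it is bijective on $W^\beta$. If (iii) holds, then $\Lambda(u)=\Lambda E_\tau(c)$ for some $c\in W^\beta$, and (iv) follows from Lemma \ref{L:triangular}.

Finally, (iv) implies (i) whenever $\fn^{N+1}\so[z]\subseteq V^\beta\tB$. By (V1) and (V2) this inclusion holds for $\beta\le N+1$. Apply this case with $\beta=\ta$ and $N$ large. Since $W^{\ta}=W$, we obtain $\so[z]\subseteq V^{\ta}\tB$. So for every $N$ the inclusion holds for all $\beta\le N+1+\ta$.
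\end{proof}

For weighted homogeneous $f$, the first formula below is Saito's \cite[\S2.2]{Sai16}.

\begin{corollary}\label{C:micro}
Let $\tau$ be a lift. For every $\beta$ we have
\begin{equation}\label{E:micro}
\tV^\beta\so=\tau_0(S^{\ge\beta})+J\cdot\tV^{\beta-1}\so,\qquad\tV^\beta\so/J\cdot\tV^{\beta-1}\so\cong V^\beta\cA.
\end{equation}
The colength of $\tV^\beta\so$ is the number of pairs $(\nu,j)$ with $|\nu|+\beta_j<\beta$.
\end{corollary}
\begin{proof}
Take $N\ge\beta-1$ and set $z=0$ in Proposition \ref{P:moments}(iv). This gives
\begin{equation}\label{E:basis}
\tV^\beta\so=\sum_{|\nu|\le N}f_1^{\nu_1}\cdots f_n^{\nu_n}\,\tau_0(S^{\ge\beta-|\nu|})+J^{N+1}.
\end{equation}
By (V1) we have $J\cdot\tV^{\gamma}\so\subseteq\tV^{\gamma+1}\so$ for all $\gamma$. In particular $J^N\subseteq\tV^{\beta-1}\so$. So all terms of (\ref{E:basis}) other than $\tau_0(S^{\ge\beta})$ lie in $J\cdot\tV^{\beta-1}\so$, which proves the first formula. The second follows because $\tau_0(S^{\ge\beta})$ maps isomorphically onto $V^\beta\cA$.

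Since $f_1,\ldots,f_n$ is a regular sequence, the elements $f_1^{\nu_1}\cdots f_n^{\nu_n}\tau_0(v_j)$ with $|\nu|\le N$ form a basis of $\so/J^{N+1}$. The colength can now be read off from (\ref{E:basis}).
\end{proof}

For a lift $\tau$, define $\sigma^\tau_\beta$ by formula (\ref{E:sigma}), with $\tau_l$ in place of $\zeta_l$.

\begin{proposition}\label{P:anylift}
Let $\tau$ be a lift. Then $I_0(D)=S^{\ge\alpha}+J$, and for $k\ge1$,
$$F_k\dmM(f^{-\alpha})=\sigma^\tau_{\alpha+k}(S^{\ge\alpha+k})f^{-\alpha-k}+F_1\doD\cdot F_{k-1}\dmM(f^{-\alpha}).$$
\end{proposition}
\begin{proof}
By (\ref{E:symbol}) and (\ref{E:MP}) we have $I_0(D)=\tV^\alpha\so$. This equals $S^{\ge\alpha}+J$ by (\ref{E:micro}), since $\tV^{\alpha-1}\so=\so$.

Let $k\ge1$ and $v\in S^{\ge\alpha+k}$. Then $z^{-k}\tau(v)\in V^\alpha\tB$. By (V2), its truncation
$$u_v=\sum_{l=0}^k\tau_l(v)z^{l-k}$$
lies in $F_kV^\alpha\cB$. Under (\ref{E:symbol}), $u_v$ corresponds to $\tau_0(v)$, and $\partial_i$ corresponds to multiplication by $-f_i$. Hence (\ref{E:micro}) gives
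$$F_kV^\alpha\cB=\{u_v:v\in S^{\ge\alpha+k}\}+F_1\doD\cdot F_{k-1}V^\alpha\cB.$$
Now apply $\Psi$, using (\ref{E:MP}) and $\Psi(u_v)=Q_k(\alpha)\sigma^\tau_{\alpha+k}(v)f^{-\alpha-k}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thma}}]
Take $N$ as in the introduction, and let $0\ne v\in S^{\ge\beta}$. By (\ref{E:zeta}) and (\ref{E:moments}),
$$\Lambda_{\nu,l}(\zeta(v))=c_{\nu,l}+\sum_{0\ne\kappa\le\nu}\ \sum_{p=0}^{l+|\kappa|}\frac1{\kappa!}\,r_{l+|\kappa|-p}(x^\kappa c_{\nu-\kappa,p}).$$
All indices that occur satisfy $|\nu-\kappa|+p\le|\nu|+l\le N$. By (\ref{E:recursion}), the only nonzero component of $\Lambda(\zeta(v))$ is $\Lambda_{0,0}(\zeta(v))=v$. Thus $\Lambda(\zeta(v))\in W^\beta$.

Since $S^{\ge\beta}\ne0$, we have $\beta\le n-\ta\le N+1+\ta$. Proposition \ref{P:moments} therefore gives $\zeta(v)\in V^\beta\tB$. Also $[\zeta(v)]=[v]$, because $\zeta(v)-v\in\sum_i\eta_i\so[z]$. So $\zeta$ is a lift. The theorem follows from Proposition \ref{P:anylift} by induction on $k$.
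\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C:B}}]
The ideal corresponding to $F_1\doD\cdot F_k\dmM(f^{-\alpha})$ is generated by the elements $fa$ and $L_i(a)=f\,\partial a/\partial x_i-(\alpha+k)af_i$, for $a\in I_k(D)$. We have $fa=L_1(x_1a)-x_1L_1(a)$. So the first two formulas are Proposition \ref{P:anylift} for $\tau=\zeta$.

The map $\Psi$ sends $F_k\cB$ onto $\so f^{-\alpha-k}$. By (\ref{E:MP}) and Lemma \ref{L:kernel}, there is an exact sequence
$$0\to F_{k-1}\cB/F_{k-1}V^\alpha\cB\xrightarrow{\ \theta-\alpha\ }F_k\cB/F_kV^\alpha\cB\to\so/I_k(D)\to0.$$
By (\ref{E:symbol}) the middle term has dimension $\sum_{i=0}^k\dim\so/\tV^{\alpha+i}\so$. Hence $I_k(D)$ and $\tV^{\alpha+k}\so$ have the same colength, which is given by Corollary \ref{C:micro}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C:level}}]
By (\ref{E:MP}) and Lemma \ref{L:kernel}, the quotient on the right side is
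$$F_kV^\alpha\cB\big/\big(F_1\doD\cdot F_{k-1}V^\alpha\cB+(\theta-\alpha)F_{k-1}V^\alpha\cB\big).$$
Under (\ref{E:symbol}), the operator $\theta-\alpha$ corresponds to multiplication by $f$. So this quotient is $\tV^{\alpha+k}\so/(J,f)\cdot\tV^{\alpha+k-1}\so$. By (\ref{E:micro}) it equals $V^{\alpha+k}\cA/f\cdot V^{\alpha+k-1}\cA$. Under these identifications $\Psi(u_v)$ corresponds to the class of $v$.
\end{proof}

\begin{example}\label{Ex:W}
Let $f=x^5+y^4+x^3y^2$. Its spectral numbers are $i/5+j/4$ with $1\le i\le4$ and $1\le j\le3$. The smallest is $\frac9{20}$, and the two largest are $\frac{27}{20}$ and $\frac{31}{20}$. In $\cA$ the class of $f$ spans $V^{31/20}\cA$ and is killed by $\fm$. By Corollary \ref{C:level}, the generating level is $1$ for
$$\alpha\in(0,\tfrac7{20}]\cup(\tfrac9{20},\tfrac{11}{20}]$$
and is $0$ otherwise. The germ $x^5+y^4$ has the same spectrum, but its level is $1$ on all of $(0,\frac{11}{20}]$.
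\end{example}

\begin{example}\label{Ex:T}
The germ $g=x_1x_2x_3+x_1^3+x_2^3+x_3^4$ has spectral numbers $1,\frac54,\frac43,\frac43,\frac32,\frac53,\frac53,\frac74,2$. Multiplication by $g$ on $\mathcal A_g$ has one Jordan block of size two, which joins the spectral numbers $1$ and $2$, and seven blocks of size one.

Let $f$ be the sum of $r$ copies of $g$ in disjoint variables, so that $n=3r$ and $\ta=r$. By the Thom--Sebastiani theorem \cite[\S8]{SS85}, $\cA=\mathcal A_g^{\otimes r}$ as a filtered space. Thus $V$ is split by a grading for which $f$ has degree $1$.

Consider a tensor product of $a$ blocks of size two and $r-a$ blocks of size one. By the Clebsch--Gordan rule, the cokernel of $f$ on it lies in degrees at most $\frac32a+\frac74(r-a)$. The degree $7r/4$ occurs for $a=0$. So the generating level is $\lfloor7r/4-\alpha\rfloor$, whereas $\lfloor n-\ta-\alpha\rfloor=\lfloor2r-\alpha\rfloor$.
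\end{example}

\section{Relation with filtrations on the ring of functions}\label{S:filtrations}

We first explain why no correction was needed in the known cases.

\begin{proposition}\label{P:recover}
Let $(\so^{\ge\beta})$ be a decreasing filtration of $\so$ by ideals, with $J\subseteq\so^{\ge1}$. Suppose that $[\so^{\ge\beta}]\subseteq V^\beta H$ and that $\so^{\ge\beta}$ maps onto $V^\beta\cA$, for all $\beta$. Then (\ref{E:zhang}) holds. If we choose $v_j\in\so^{\ge\beta_j}$, then Corollary \ref{C:B} holds with $v_j$ in place of $\sigma_{\alpha+k+1}(v_j)$.
\end{proposition}
\begin{proof}
Since $\so^{\ge\beta}$ is an ideal, its elements satisfy Proposition \ref{P:moments}(ii) for every $N$. So $\so^{\ge\beta}\subseteq V^\beta\tB$, and (\ref{E:MP}) gives $\so^{\ge\alpha+i}\subseteq I_i(D)$. For the stated choice of the $v_j$, the inclusion of $S$ is a lift. Now apply Proposition \ref{P:anylift}.
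\end{proof}

The weight filtration of a weighted homogeneous or semi-weighted-homogeneous germ satisfies these hypotheses \cite[\S\S1.5--1.6]{JKSY22}. We now show that in general no filtration at all gives (\ref{E:zhang}).

\begin{proof}[\textbf{Proof of Theorem \ref{thmd}}]
Put $h=x^3+y^3$, so that $f=h^2+x^{13}$.

\emph{Step 1: a necessary condition from periods.} For a cube root $\epsilon$ of $-1$, substitute $y=\epsilon x(1-w)^{1/3}$. Then $(x,w)$ are coordinates at a point of the blow-up of the origin, $h=x^3w$, and $f=x^6w^2+x^{13}$. For $u\in\so[z]$, let $u^*$ be $(1-w)^{-2/3}$ times the pull-back of $u$. Thus $u\,dx\wedge dy=-\frac\epsilon3u^*\,x\,dx\wedge dw$. Give $x,w,z$ the degrees $2,7,26$, and let $u^*_d$ be the component of $u^*$ of degree $d$.

Let $\Gamma$ be the curve $x^6w^2+x^{13}=1$. For $p\in\fC[x^{\pm1},w]$ homogeneous of degree $d$, let $\langle p\rangle\in H^1(\Gamma,\fC)$ be the class of $p\,x\,dx\wedge dw/df$. Put $\langle zp\rangle=\frac{26}{d+11}\langle p\rangle$.

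A cycle $\gamma$ on $\Gamma$, rescaled by $(t^{2/26},t^{7/26})$, gives a family of vanishing cycles of $f$. On periods, $z$ acts by integration from $0$ to $t$. So for $u\in\so+z\so$ the period of $[u]$ is
$$-\frac\epsilon3\sum_dt^{(d+11)/26-1}\int_\gamma\langle u^*_d\rangle.$$
Consequently, if such a $u$ lies in $V^\beta\tB$, then
\begin{equation}\label{E:test}
\langle(\phi u)^*_d\rangle=0\quad\text{for all }\phi\in\so\text{ and all }d<26\beta-11.
\end{equation}

The curve $\Gamma$ is $\{h^2=1-x^{13},\ x\ne0\}$, and $\langle x^a\rangle$ is the class of $x^{a-2}dx/2h$, up to a fixed sign. The relations among these classes are generated by the forms $d(x^{a-1}h)$. They read
$$2(a-1)\langle x^a\rangle=(2a+11)\langle x^{a+13}\rangle,\qquad a\in\rZ.$$
Hence $\langle x^a\rangle\ne0$ for all $a\le13$, and
\begin{equation}\label{E:class}
\big\langle x^a(\lambda_1x^6w^2+\lambda_2x^{13}+\lambda_3z)\big\rangle=\frac{13\lambda_1+2(a-1)\lambda_2+26\lambda_3}{2a+11}\,\langle x^a\rangle.
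\end{equation}

\emph{Step 2: a function $g\notin\fm^9$ lies in $I_1(\alpha Z)$ for at most one $\alpha\in(\frac{17}{26},1]$.} Let $e\le8$ be the order of $g$. Choose $\epsilon$ so that the initial form of $g$ vanishes to order $b\le e/3$ along $y=\epsilon x$. Then $x^e$ divides $g^*$, and the coefficient of $x^e$ has order $b$ in $w$.

Suppose that $g\in I_1(\alpha Z)$. By (\ref{E:MP}) there is $g_1\in\so$ with
$$u=g+g_1(z-f/\alpha)\in V^{1+\alpha}\tB.$$
Condition (\ref{E:test}) applies for all $d\le32$, and $u^*_d=g^*_d$ for $d\le25$.

If $b=0$, then $u^*_{2e}$ is a nonzero multiple of $x^e$. This contradicts (\ref{E:test}).

If $b=1$, each component of $u^*$ of degree less than $2e+7$ is a multiple of some $x^a$ with $a\le11$, so it vanishes by (\ref{E:test}). The lowest component of $u^*$ is thus a nonzero multiple of $x^ew$. For $\phi=y-\epsilon x$, the lowest component of $(\phi u)^*$ is a nonzero multiple of $x^{e+1}w^2$, of degree at most $32$. Its class is nonzero by (\ref{E:class}), which again contradicts (\ref{E:test}).

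So $b=2$ and $a=e-6\in\{0,1,2\}$. For $d=2a+26$ we have $u^*_d=x^a(\lambda_1x^6w^2+\lambda_2x^{13}+\lambda_3z)$ for some constants $\lambda_i$. Apply (\ref{E:test}) with $\phi=1$ and with $\phi=x$. By (\ref{E:class}) we get $\lambda_2=0$ and $\lambda_1=-2\lambda_3$. Substituting $z=f/\alpha$ gives
$$g^*_d=\frac{\lambda_3}{\alpha}\,x^a\big((1-2\alpha)x^6w^2+x^{13}\big).$$
Since $g^*_d\ne0$, this determines $\alpha$.

\emph{Step 3: $I_0(\frac23Z)\subseteq\fC h+\fm^4$.} Let $g\in I_0(\frac23Z)$, so that $g\in V^{2/3}\tB$. By (\ref{E:test}), $g^*_d=0$ for $d\le6$ and for each $\epsilon$. Hence the homogeneous parts of $g$ of ordinary degree at most $3$ vanish on all three lines $y=\epsilon x$. This proves the inclusion.

\emph{Step 4: $g_0=xy(h^2-3x^{13})$ lies in $I_1(\frac23Z)$.} The filtered right $\doD$-module attached to $\dmM(f^{-2/3})$ is the direct image of the corresponding module on the blow-up of the origin \cite{MP19b}. So it suffices to show that the pull-back of $g_0f^{-5/3}dx\wedge dy$ is a section of $F_1$, where we keep the indexing of left modules; compare \cite[\S18]{MP19a}.

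Away from the three points of Step 1, this form has at most a simple pole along the exceptional curve, so it lies in $F_0$. Near each of the three points it is a unit times
$$(w^2-3x^7)(w^2+x^7)^{-5/3}\,\frac{dx}{x}\wedge dw=-3\,\frac{\partial}{\partial w}\Big(w(w^2+x^7)^{-2/3}\Big)\frac{dx}{x}\wedge dw.$$
The integral of $|w|^2|w^2+c|^{-4/3}$ over the unit disc is bounded as $c\to0$. Hence $w(w^2+x^7)^{-2/3}\frac{dx}{x}\wedge dw$ becomes locally square integrable after multiplication by $|f|^\varepsilon$, for any $\varepsilon>0$. It therefore lies in $F_0$ \cite[Theorem A(i)]{MP19b}, and the claim follows.

\emph{Conclusion.} Suppose that a filtration as in the theorem exists. Then $\so^{\ge5/3}\subseteq\so^{\ge1+\alpha}\subseteq I_1(\alpha Z)$ for all $\alpha\le\frac23$. Step 2 gives $\so^{\ge5/3}\subseteq\fm^9$. By Step 3, for $a\in I_0(\frac23Z)$ the functions $fa$ and $f\,\partial a/\partial x_i-\frac23af_i$ lie in $\fC x^2h^2+\fC y^2h^2+\fm^9$. So (\ref{E:zhang}) puts all of $I_1(\frac23Z)$ in this ideal. This contradicts Step 4, because $g_0\equiv xyh^2\bmod\fm^9$.
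\end{proof}

\section{Non-isolated case}\label{S:nonisolated}

Now let $f\in\so=\fC\{x_1,\ldots,x_m,y_1,\ldots,y_d\}$, with $n=m+d$, be any reduced singular germ. We choose the coordinates so that $f(x,0)$ has an isolated critical point. General linear coordinates have this property for $d=\dim\operatorname{Sing}Z$.

We use the operators $\eta_i$ only for $i\le m$, and multi-indices only in $\rN^m$. Put
$$J=(f_1,\ldots,f_m),\qquad\cA=\so/J,\qquad G=\tB\Big/\sum_{i\le m}\eta_i\tB.$$
Let $H$ and $V^\beta G$ be the images in $G$ of $\so[z]$ and $V^\beta\tB$, and put $V^\beta H=H\cap V^\beta G$. Since $z[\partial g/\partial x_1]=[f_1g]$, we have $H=[\so]$.

The sequence $f_1,\ldots,f_m$ is regular. If $\sum_i\eta_iu_i\in\so[z]$, we can therefore remove the negative powers of $z$ from the $u_i$ one at a time, using Koszul relations. This shows that $H/zH=\cA$. We give $\cA$ the quotient filtration $V$.

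This filtration has finitely many jumps in $(-\infty,n]$. So there is a linear complement $S$ of $J$ in $\so$, now possibly of infinite dimension, with the following property. For each $\beta\le n$, the preimage $S^{\ge\beta}\subseteq S$ of $V^\beta\cA$ maps into $V^\beta H$. Take $N=n-1$, and define $r_l$, $\zeta$, $\sigma_\beta$ and $\fg_\beta$ for $\beta\le n$ as in the introduction.

\begin{theorem}\label{T:relative}
For every reduced singular germ $f$, all $0<\alpha\le1$ and all $k\in\rN$, we have
$$F_k\dmM(f^{-\alpha})=\sum_{i=0}^{\min(k,n-1)}F_{k-i}\doD\cdot\big(\fg_{\alpha+i}f^{-\alpha-i}\big).$$
Moreover, for $1\le k\le n-1$,
$$\frac{F_k\dmM(f^{-\alpha})}{F_1\doD\cdot F_{k-1}\dmM(f^{-\alpha})}\cong\frac{V^{\alpha+k}\cA}{(f,\partial f/\partial y_1,\ldots,\partial f/\partial y_d)\cdot V^{\alpha+k-1}\cA}.$$
\end{theorem}
\begin{proof}
Properties (V1) and (V2), formulas (\ref{E:symbol}) and (\ref{E:MP}), and Lemma \ref{L:kernel} do not require the singularity to be isolated.

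We check (V3) for $\partial_1,\ldots,\partial_m$. The module $\Gr_V^\gamma\tB$ is supported on $\operatorname{Sing}Z$. Near the origin this set is finite over the $y$-space, and the origin is its only point over $y=0$. The Koszul complex in (V3) is thus the stalk of the filtered direct image under the projection. Since the projection is finite on the support, this complex has cohomology only in top degree. It is strict by the direct image theorem \cite[Theorem 2.14]{Sai90}. This is (V3), so Lemma \ref{L:lifting} holds. In particular there is a map $\tau$ that satisfies the definition of a lift for all $\beta\le n$.

The proofs of (\ref{E:coefficients}) and Lemma \ref{L:triangular} do not use the dimension of $S$. Neither do those of Proposition \ref{P:moments} and (\ref{E:micro}) in the range $\beta\le N+1=n$. As in the proof of Theorem \ref{thma}, it follows that $\zeta$ is a lift in this range. Proposition \ref{P:anylift} then holds for $k\le n-1$. The first formula follows, since the Hodge filtration is generated at level $n-1$ \cite[Theorem A(iii)]{MP19b}.

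The second formula is proved in the same way as Corollary \ref{C:level}. The vector fields $\partial/\partial y_j$ contribute the additional symbols $-\partial f/\partial y_j$.
\end{proof}

\begin{remark}
The filtration $V^\bullet G$ can be recovered from $H$ and the operators $z$, $\theta$ and $\doD_y$ alone. For an integer $p\ge\beta$, put $L_p=\doD_y[\theta]z^pH$. Since $V^0\cB$ is finitely generated over $\doD[t,\theta]$ and $t=z\theta$, we have $V^qG\subseteq L_p\subseteq V^\beta G$ for $q\gg0$. By (V1), $V^\beta G/L_p$ is then the sum of the generalized eigenspaces of $\theta$ on $G/L_p$ for the eigenvalues $\ge\beta$. For $d=0$ this is linear algebra. For $d>0$, Theorem \ref{T:relative} reduces the computation to the $d+1$ variables $(y,t)$, and we do not have a closed formula for $V^\bullet G$.
\end{remark}

\end{document}
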